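\documentclass[11pt,a4paper,oneside,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumerate}
\usepackage[a4paper,total={17cm,25cm}]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dts}{\delta^{\mathrm{TS}}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Totally separable packings and the Wills functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We prove that, in every dimension $d \le 17$, the sum of the intrinsic volumes is superadditive across slabs of unit width.
  It follows that, in these dimensions, the cubic lattice is a densest totally separable packing of congruent balls and Wills's lattice point inequality holds for all convex bodies.
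  Both statements were known for $d \le 3$.
  We also settle Bezdek's conjecture on totally separable packings in cubes: it is true for $d \le 17$, but false for $d \ge 500$.
  Finally, we show that total separability strictly lowers the optimal packing density in every dimension $d \ge 2$.
\end{abstract}
\maketitle

\section{Introduction}

A packing of congruent balls in $\R^d$ is \emph{totally separable} if every two of its balls can be separated by a hyperplane that misses the interiors of all the balls.
The basic problem about such packings, which goes back to G.~Fejes T\'oth and L.~Fejes T\'oth~\cite{FF73}, is to find the supremum $\dts_d$ of their upper densities.
All our packings consist of balls of unit \emph{diameter}.
Centring them at the points of $\Z^d$ shows that
\begin{equation}
  \label{eq:lower}
  \dts_d \ge 2^{-d}\omega_d,
\end{equation}
where $\omega_d$ is the volume of the ball of unit radius.
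The subject is surveyed in~\cite{BK18,BL24}.

Equality in~\eqref{eq:lower} is known for $d=2$, see~\cite{FF73}, and for $d=3$, where Kert\'esz~\cite{K88} proved the following stronger statement:
\begin{equation}
  \label{eq:cube}
  \text{\emph{a totally separable packing inside a cube of volume $V$ has at most $V$ balls.}}
  \tag{$\ast$}
\end{equation}
Bezdek~\cite[Conjecture~1]{B21} conjectured that~\eqref{eq:cube}, and with it equality in~\eqref{eq:lower}, holds for all $d \ge 4$.
We will prove~\eqref{eq:cube} for $d \le 17$ and disprove it for $d \ge 500$.

The positive part follows from an inequality for arbitrary convex containers, for which we need some terminology.
A \emph{convex body} is a nonempty compact convex set, possibly with empty interior, and a \emph{slab} is the open region between two parallel hyperplanes.
Call a finite set $X \subseteq \R^d$ \emph{separable} if, for every $Y \subseteq X$ with $|Y| \ge 2$, some slab of width one misses $Y$ and has points of $Y$ on both sides.
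The centres of a finite totally separable packing form a separable set.
The \emph{Wills functional}~\cite{W73} of a convex body $K \subseteq \R^d$ is the sum of its intrinsic volumes,
\[
  W(K) \coloneqq \sum_{i=0}^d V_i(K) = \int_{\R^d} e^{-\pi \dist(y,K)^2} \, dy,
\]
where the second equality is due to Hadwiger~\cite{H75}.
It is monotone, continuous, invariant under isometries, and independent of the ambient dimension.
It is also a valuation, that is, $W(K \cup L) + W(K \cap L) = W(K) + W(L)$ whenever $K \cup L$ is convex; see~\cite[Chapter~4]{S14}.
Its value on a box with side lengths $\ell_1, \dotsc, \ell_d \ge 0$ is $\prod_i (1+\ell_i)$.

\begin{thm}
  \label{thm:main}
  Let $d \ge 2$ and let $w_d \coloneqq \max\bigl\{1, \sqrt{(d+1)/18}\bigr\}$, so that $w_d = 1$ for $d \le 17$.
  If two convex bodies $A, B \subseteq \R^d$ lie on opposite sides of a slab of width $w_d$, then
  \[
    W\bigl(\conv(A \cup B)\bigr) \ge W(A) + W(B).
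  \]
  Consequently, every separable subset $X$ of a convex body $K \subseteq \R^d$ satisfies
  \[
    |X| \le W(w_d K).
  \]
\end{thm}

For $d \le 17$, both inequalities are sharp.
The first is an equality when $A$ and $B$ are the two bases of a right prism of height one.
The second is an equality when $K$ is an axis-parallel box with vertices in $\Z^d$ and $X = K \cap \Z^d$.
The dependence on the dimension cannot be improved by much either.
We will see that the first inequality fails for slabs of width one as soon as $d \ge 24$, and that both inequalities require $w_d$ to be at least of order $\sqrt d$.
We do not decide~\eqref{eq:cube} for $18 \le d \le 499$, and for $d \ge 18$ we obtain only an upper bound on $\dts_d$.

\subsection*{Organisation}

Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}.
Section~\ref{sec:applications} derives its consequences for packings and lattice points, relates them to earlier work, and gives the counterexamples.

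\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

Our reduction to fibres is loosely modelled on the method by which Diskin and Samotij~\cite{DS24} bound edge-boundaries in product graphs.
They split the boundary into one-dimensional fibres, bound the contribution of a fibre by a convex minorant in a logarithmic variable, and recombine the fibres with Han's entropy inequality, in such a way that suitable product sets attain equality throughout.
Our fibres are the lines perpendicular to the slab, our logarithmic variable is the logarithmic derivative of a Gaussian weight along a fibre, and our product sets are right prisms.

Put $n \coloneqq \max\{d,17\}$, $N \coloneqq n+1$, and $w \coloneqq w_d = \sqrt{N/18}$.
The contribution of a fibre will be expressed through the function
\[
  \Lambda(a) \coloneqq e^{-a^2/\pi} - 2aT(a), \qquad \text{where} \quad T(a) \coloneqq \int_{a/\pi}^\infty e^{-\pi z^2}\,dz.
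\]
Since $\Lambda' = -2T$ and $\Lambda$ tends to zero at $+\infty$, it is positive. Moreover,
\begin{equation}
  \label{eq:Lambda}
  \Lambda(-a) = \Lambda(a) + 2a
  \qquad \text{and} \qquad
  \Lambda(a) - a\Lambda'(a) = \frac{\pi}{2}\Lambda''(a) = e^{-a^2/\pi}.
\end{equation}
A suitable convex minorant of $\Lambda$, constructed in Section~\ref{sec:minorant}, yields the following lemma.

\begin{lemma}
  \label{lem:minorant}
  There is a continuously differentiable function $\Theta \colon [0,w] \times \R \to \R$ such that, with $\kappa \coloneqq -\partial_a \Theta$, the following hold for all $t \in [0,w]$ and $a \in \R$:
  \begin{enumerate}[(a)]
  \item $\Theta(0,a) = 0$ and $\Theta(w,a) = 1$;
  \item $\kappa(t,a) \ge 0$, and $r \mapsto \kappa(t,ra)/r$ is nonincreasing on $(0,\infty)$;
  \item $\partial_t \Theta(t,a) - 2a\Theta(t,a) \le \Lambda(a) + 2a^2\kappa(t,a)/n$.
  \end{enumerate}
\end{lemma}

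The next lemma is loosely analogous to Han's inequality, and it is the only point at which the dimension enters.
For $\phi \equiv 1$, it says that the probability density $e^{-U}/W(F)$ has entropy at most $\log W(F) + n/2$.
That case is well known; the information content of this density is studied in~\cite{LMNPT20}.

\begin{lemma}
  \label{lem:entropy}
  Let $F \subseteq \R^{d-1}$ be a polytope and let $U \coloneqq \pi \dist(\cdot, F)^2$.
  Suppose that $\phi \colon \R^{d-1} \setminus F \to [0,\infty)$ is continuous and that $\phi/\dist(\cdot,F)$ is nonincreasing along every outer normal ray of $F$. Then
  \[
    \int_{\R^{d-1} \setminus F} \phi \, U e^{-U} \le \frac n2 \int_{\R^{d-1} \setminus F} \phi \, e^{-U}.
  \]
\end{lemma}

\begin{proof}
  Partition $\R^{d-1} \setminus F$ according to the face whose relative interior contains the nearest point of $F$, and use polar coordinates in the normal cone of that face.
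  If the cone has dimension $j$, then the volume element on each of its rays is $r^{j-1}\,dr$, where $r$ is the distance to $F$.
  It thus suffices to show that, on every ray,
  \[
    \int_0^\infty \phi \, r^{j-n} \cdot (n - 2\pi r^2) r^{n-1} e^{-\pi r^2} \, dr \ge 0.
  \]
  The first factor is nonincreasing, because $j \le d-1 \le n-1$.
  The second is the derivative of $r^n e^{-\pi r^2}$, so it integrates to zero, and it changes sign once, from positive to negative.
  The inequality follows.
\end{proof}

\subsection{Reduction to fibres}
\label{sec:fibres}

The second assertion of the theorem follows from the first.
Indeed, $W$ equals one on a point, and splitting a separable set by a slab and applying induction to both parts gives $|X| \le W(w \conv X)$ for every nonempty separable $X$.

To prove the first assertion, let the slab be $\R^{d-1} \times (0,w)$.
Its boundary hyperplanes meet $K \coloneqq \conv(A \cup B)$ in convex bodies $F_0 \times \{0\}$ and $F_1 \times \{w\}$ and cut $K$ into three convex bodies $K^-$, $K^0$, and $K^+$.
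By the valuation property,
\[
  W(K) = W(K^-) + W(K^+) + \bigl(W(K^0) - W(F_0) - W(F_1)\bigr).
\]
By monotonicity, it is therefore enough to prove that
\begin{equation}
  \label{eq:goal}
  W(C) \ge W(F_0) + W(F_1), \qquad \text{where} \quad C \coloneqq \conv\bigl((F_0 \times \{0\}) \cup (F_1 \times \{w\})\bigr).
\end{equation}

The section of $C$ at height $t \in [0,w]$ is $C_t \coloneqq (1-t/w)F_0 + (t/w)F_1$, and its support function $h_t$ is affine in $t$.
For $y \in \R^{d-1}$, let
\[
  U(y,t) \coloneqq \pi \dist(y,C_t)^2 = \pi \max_{\xi \in \R^{d-1}} \bigl\{ 2\langle y,\xi\rangle - 2h_t(\xi) - |\xi|^2 \bigr\}.
\]
The unique maximiser $\xi$ is the vector from the nearest point of $C_t$ to $y$.
Hence $U$ is convex and continuously differentiable in $t$, and
\begin{equation}
  \label{eq:a}
  a(y,t) \coloneqq \tfrac12 \partial_t U(y,t) = \frac{\pi}{w}\bigl(h_0(\xi) - h_w(\xi)\bigr).
\end{equation}

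Fix $y$ and drop it from the notation.
The function $a$ is continuous and nondecreasing.
The function $\sqrt{U}$ is convex as well, since $\dist(y,C_t) = \max_{|\nu| \le 1} \{\langle y,\nu\rangle - h_t(\nu)\}$.
As $a = \sqrt U \cdot (\sqrt U)'$ wherever $U > 0$, we obtain the inequality of measures
\begin{equation}
  \label{eq:da}
  da \ge \frac{a^2}{U}\,dt.
\end{equation}
Where $U = 0$, we have $a = 0$ and we read $a^2/U$ as zero.

The contribution of the fibre $\{y\} \times \R$ to $W(C)$ is
\[
  I \coloneqq \int_\R \exp\Bigl(-\min_{0 \le t \le w} \bigl\{U(t) + \pi(z-t)^2\bigr\}\Bigr)\,dz.
\]
The minimum is attained at $t = 0$ if $z \le a(0)/\pi$, at $t = w$ if $z \ge w + a(w)/\pi$, and otherwise at the unique $t$ with $z = t + a(t)/\pi$.
Consequently,
\[
  I = e^{-U(0)}\bigl(1 - T(a(0))\bigr) + e^{-U(w)}T(a(w)) + \int_0^w e^{-U - a^2/\pi}\Bigl(dt + \frac{da}{\pi}\Bigr).
\]
Since $d\bigl(e^{-U}T(a)\bigr) = -2aT(a)e^{-U}\,dt - e^{-U-a^2/\pi}\,da/\pi$, this simplifies to $I = e^{-U(0)} + \int_0^w e^{-U}\Lambda(a)\,dt$.
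Integration over $y$ gives
\begin{equation}
  \label{eq:fibres}
  W(C) = W(F_0) + \int_0^w \int_{\R^{d-1}} e^{-U}\Lambda(a)\,dy\,dt.
\end{equation}

On the other hand, let $\phi \coloneqq \kappa(t,a)\,a^2/U$.
For every fixed $y$, Lemma~\ref{lem:minorant} and~\eqref{eq:da} give
\begin{align*}
  e^{-U(w)} = \int_0^w d\bigl(e^{-U}\Theta(t,a)\bigr)
  &= \int_0^w e^{-U}(\partial_t\Theta - 2a\Theta)\,dt - \int_0^w e^{-U}\kappa\,da \\
  &\le \int_0^w e^{-U}\Lambda(a)\,dt + \int_0^w \phi \cdot \Bigl(\frac{2U}{n} - 1\Bigr) e^{-U}\,dt.
\end{align*}
We integrate this over $y$ too.
All the integrals converge absolutely, because $a^2/U$ is bounded, by~\eqref{eq:a}, and $\kappa = O(1+|a|)$, by Lemma~\ref{lem:minorant}(b).
In view of~\eqref{eq:fibres}, we get
\begin{equation}
  \label{eq:final}
  W(F_0) + W(F_1) - W(C) \le \int_0^w \int_{\R^{d-1} \setminus C_t} \phi \cdot \Bigl(\frac{2U}{n} - 1\Bigr) e^{-U}\,dy\,dt.
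\end{equation}

By the continuity of $W$, we may assume that $F_0$ and $F_1$, and hence all the $C_t$, are polytopes.
By~\eqref{eq:a}, on each outer normal ray of $C_t$ the function $a$ is proportional to the distance $r$ from $C_t$.
Thus $a^2/U$ is constant on the ray, and $\phi/r$ is nonincreasing by Lemma~\ref{lem:minorant}(b).
Lemma~\ref{lem:entropy} now shows that the inner integral in~\eqref{eq:final} is nonpositive for every $t$, which proves~\eqref{eq:goal}. \qed

\subsection{The convex minorant}
\label{sec:minorant}

It remains to prove Lemma~\ref{lem:minorant}.
Write $u_+ \coloneqq \max\{u,0\}$.
For $\lambda \in \R$, consider the probability density on $[0,1]$ that is proportional to $t \mapsto (\lambda + (1-\lambda)t)_+^n$.
Let $v$ be its distribution function and let $P$ and $Q$ be the values of the density at $0$ and $1$, respectively. Thus,
\[
  Q = \frac{N}{1+\lambda+\dotsb+\lambda^n}, \quad P = \lambda^n Q \quad \text{if $\lambda \ge 0$},
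  \qquad \text{and} \qquad
  Q = N(1-\lambda), \quad P = 0 \quad \text{if $\lambda \le 0$}.
\]
The quantity $x \coloneqq (Q-P)/2$ has negative derivative in $\lambda$ and ranges over $(-N/2,\infty)$.
It equals $N/2$ at $\lambda = 0$ and vanishes at $\lambda = 1$.
We may therefore regard $v = v(t,x)$ and $\psi(x) \coloneqq P$ as twice continuously differentiable functions.
Replacing $\lambda > 0$ by $1/\lambda$ reverses the density, so for $|x| < N/2$,
\begin{equation}
  \label{eq:symmetry}
  v(t,-x) = 1 - v(1-t,x) \qquad \text{and} \qquad \psi(-x) = \psi(x) + 2x.
\end{equation}
We use~\eqref{eq:symmetry} to extend $v$ and $\psi$ to all real $x$.
Let $k \coloneqq -\partial_x v$.
We will prove that, for $x > 0$,
\begin{enumerate}[(i)]
\item $k(t,x)/x$ is nonnegative and nonincreasing in $x$;
\item $\partial_t v - 2xv \le \psi(x) + 2x^2k/n$;
\item $\psi(x)/w \le \Lambda(x/w)$.
\end{enumerate}
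By~\eqref{eq:symmetry}, we have $k(t,-x) = k(1-t,x)$.
By~\eqref{eq:Lambda}, \eqref{eq:symmetry}, and continuity, (ii) and (iii) extend to all real $x$.
Hence $\Theta(t,a) \coloneqq v(t/w,wa)$ has all the properties listed in Lemma~\ref{lem:minorant}.
The promised convex minorant of $\Lambda$ is $a \mapsto \psi(wa)/w$.

\subsubsection*{Preliminary calculations}
For $x > 0$, that is, for $\lambda < 1$, put $\sigma \coloneqq \lambda/(1-\lambda) > -1$ and
\[
  D(\sigma) \coloneqq (\sigma+1)^N - \sigma_+^N = N\int_0^1 (\sigma+u)_+^n\,du.
\]
Then
\begin{equation}
  \label{eq:sigma}
  v = \frac{(\sigma+t)_+^N - \sigma_+^N}{D}, \qquad P = \frac{N\sigma_+^n}{D}, \qquad Q = \frac{N(\sigma+1)^n}{D}, \qquad \frac{D'}{D} = 2x.
\end{equation}

Suppose now that $0 < x < N/2$, so that $0 < \lambda < 1$ and $0 < P < 1 < Q < N$. Let
\[
  M \coloneqq \frac{P+Q}{2} = \psi(x) + x, \qquad \eps \coloneqq PQ = M^2 - x^2, \qquad g \coloneqq N - 2M.
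\]
Writing $\lambda^n = e^{-2z}$ with $z > 0$, and $\theta_i \coloneqq 1 - 2i/n$, we have
\begin{equation}
  \label{eq:cosh}
  \frac{1}{\sqrt\eps} = \frac1N\sum_{i=0}^n \cosh(\theta_i z), \qquad
  Q = \sqrt\eps\, e^z, \qquad
  M = \sqrt\eps \cosh z, \qquad
  g = \sqrt\eps \sum_{i=1}^{n-1}\cosh(\theta_i z).
\end{equation}
As $z^{-2}\log\cosh z$ is decreasing, $\cosh(\theta_i z) \ge (\cosh z)^{\theta_i^2}$.
The mean of the numbers $\theta_i^2$ is $(n+2)/(3n)$, so the AM--GM inequality gives $\eps^{-1/2} \ge (\cosh z)^{1/3}$.
It follows from this and~\eqref{eq:cosh} that
\begin{equation}
  \label{eq:basic}
  M > 1, \qquad \eps \le 1/M, \qquad g \ge (n-1)\sqrt\eps \ge (N-2)\eps.
\end{equation}

Next, we differentiate $\psi$.
The identity $(\sigma+1)Q - \sigma P = N$ gives $\sigma = (N-Q)/(2x)$ and $\sigma+1 = (N-P)/(2x)$.
By~\eqref{eq:sigma}, we have $dP/d\sigma = P(n/\sigma - 2x)$ and $dQ/d\sigma = Q(n/(\sigma+1) - 2x)$.
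Hence $dP/dQ = -\alpha/\beta$, where
\[
  \alpha \coloneqq \frac{P(N-P)}{1-P} = P - n + \frac{n}{1-P}
  \qquad \text{and} \qquad
  \beta \coloneqq \frac{Q(N-Q)}{Q-1} = n - Q + \frac{n}{Q-1}.
\]
Since $Q - P = 2x$, we obtain
\[
  \psi' = -\frac{2\alpha}{\alpha+\beta} < 0, \qquad
  \psi - x\psi' = \frac{P\beta + Q\alpha}{\alpha+\beta}, \qquad
  \psi'' = \frac{4\alpha\beta}{(\alpha+\beta)^3}\Bigl(\frac{d\alpha}{dP} + \frac{d\beta}{dQ}\Bigr).
\]
With $\Pi \coloneqq (1-P)(Q-1) = n - g - \eps$, the terms appearing here are
\[
  \alpha+\beta = \frac{2x(g+\eps)}{\Pi}, \quad
  \alpha\beta = \frac{\eps(Ng+\eps)}{\Pi}, \quad
  P\beta+Q\alpha = \frac{2nx\eps}{\Pi}, \quad
  \frac{d\alpha}{dP} + \frac{d\beta}{dQ} = \frac{4nx(M-1)}{\Pi^2}.
\]
Therefore,
\begin{equation}
  \label{eq:psi}
  \psi - x\psi' = \frac{n\eps}{g+\eps}
  \qquad \text{and} \qquad
  \psi'' = \frac{2n\eps(M-1)(Ng+\eps)}{x^2(g+\eps)^3} > 0.
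\end{equation}
In particular, $\psi$ is convex.

\subsubsection*{Proof of (i)}
For $x \ge N/2$, we have $v = \bigl(1 - 2x(1-t)/N\bigr)_+^N$, so $k = 2(1-t)\bigl(1-2x(1-t)/N\bigr)_+^n$ is nonnegative and nonincreasing in $x$.
It thus suffices to fix $x \in (0,N/2)$ and show that $\zeta(t) \coloneqq k - x\,\partial_x k$ is nonnegative on $[0,1]$.

By~\eqref{eq:sigma}, $\zeta$ is a linear combination of $1$, $(\sigma+t)^{N-2}$, $(\sigma+t)^{N-1}$, and $(\sigma+t)^N$, where $\sigma > 0$.
It vanishes at $t=0$ and at $t=1$.
Since $\partial_t v(0,x) = \psi(x)$ and $\partial_t v(1,x) = \psi(x) + 2x$, we also have
\[
  \zeta'(0) = x\psi'' - \psi' > 0 \qquad \text{and} \qquad \zeta'(1) = x\psi'' - \psi' - 2.
\]
By Descartes' rule of signs, $\zeta$ has at most three zeros in $[0,1]$, counted with multiplicity.
If $\zeta'(1) < 0$, then the number of its zeros in $(0,1)$ is even, hence zero, and so $\zeta \ge 0$.

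To see that $\zeta'(1) < 0$, let $\mu \coloneqq (M-1)/x$.
As $x^2 \ge M^2-1$, we have $\mu^2 \le (M-1)/(M+1) < 1$.
Since $M = \psi(x)+x$ is convex in $x$ and equals one at $x=0$, we have $\psi' + 2 \ge 1+\mu$.
By~\eqref{eq:psi}, $x\psi'' \le 2nN\eps\mu/g^2$.
It is therefore enough to check that
\[
  2nN\eps/g^2 < 1 + 1/\mu.
\]
If $M \le 3$, the right-hand side is at least $1+\sqrt2$, while by~\eqref{eq:basic} the left-hand side is at most $2nN/(n-1)^2 \le 612/256 < 2.4$.
If $M > 3$, then $e^z \ge Q > 5$, and~\eqref{eq:cosh} gives
\[
  g/\sqrt\eps \ge n - 3 + 2\cosh(\theta_1 z) \ge n - 3 + 5^{15/17} > N,
\]
so the left-hand side is less than $2$. This proves (i).

\subsubsection*{Proof of (ii)}
Differentiating the formula for $v$ in~\eqref{eq:sigma} with respect to $\sigma$ gives
\[
  \partial_t v - 2xv - \psi(x) = \partial_\sigma v = -k\,\frac{dx}{d\sigma}.
\]
The function $D^{1/n}$ is convex, by Minkowski's inequality.
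As $D'/D = 2x$, this means that $-dx/d\sigma \le 2x^2/n$.
Since $k \ge 0$, we obtain (ii).

\subsubsection*{Proof of (iii)}
Let $f(a) \coloneqq \psi(wa)/w - \Lambda(a)$.
Then $f(0) = 1/w - 1 \le 0$, and $f(a) < 0$ when $wa \ge N/2$.
If (iii) fails, then $f$ has a positive local maximum at some $a$ with $x \coloneqq wa \in (0,N/2)$.
At this point, $f - af' > 0 \ge f''$, so~\eqref{eq:Lambda} yields $\psi - x\psi' > \pi w^2\psi''/2$.
Put $c \coloneqq 2(M-\eps) > 0$. By~\eqref{eq:psi},
\begin{equation}
  \label{eq:contradiction}
  \frac{\pi N}{18} = \pi w^2 < \frac{x^2}{M-1}\cdot\frac{(g+\eps)^2}{Ng+\eps} \le \frac{x^2}{M-1}\cdot\frac{g+2\eps}{N} = \frac{M^2-\eps}{M-1}\cdot\frac{N-c}{N},
\end{equation}
where the second inequality is equivalent to $g \ge (N-2)\eps$, which holds by~\eqref{eq:basic}.
We refute~\eqref{eq:contradiction} in three ranges of $M$.

\emph{Case 1: $M \ge 9/2$.}
Since $(N-c)/N^2 \le 1/(4c)$ and $\eps \le 1/M$, inequality~\eqref{eq:contradiction} gives
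\[
  \frac{\pi}{18} < \frac{M^2-\eps}{8(M-1)(M-\eps)} \le \frac{M^2+M+1}{8(M^2-1)} \le \frac{103}{616} < 0.17,
\]
which is false.

\emph{Case 2: $2 \le M \le 9/2$.}
Here $c \le 9$, so $(N-c)/N^2 \le (18-c)/18^2$, and~\eqref{eq:contradiction} gives
\[
  28(M-1) < 9\pi(M-1) < (M^2-\eps)(9-M+\eps) \le M^2(9-M) + \eps(M^2+M-9).
\]
This rearranges to $(M-3)^3 + M - 1 - \eps(M^2+M-9) < 0$.
The left-hand side is affine in $\eps \in [0,1/M]$.
At $\eps = 0$ it is nonnegative, as $M \ge 2$.
At $\eps = 1/M$ it equals $(M-3)^3 + 9/M - 2$, which is at least $-1+3-2 = 0$ on $[2,3]$ and at least $0+2-2 = 0$ on $[3,9/2]$.
This is a contradiction.

\emph{Case 3: $M \le 2$.}
By~\eqref{eq:Lambda}, we have $\Lambda(a) + a = 1 + \chi(a^2/\pi)$, where
\[
  \chi(b) \coloneqq \sum_{j \ge 1} \frac{(-1)^{j-1}b^j}{j!\,(2j-1)}.
\]
The function $\chi$ is increasing on $[0,\infty)$, because $\Lambda' + 1 = 1 - 2T > 0$ on $(0,\infty)$.
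For $0 \le b \le 6/5$, the first four terms of the alternating series give $\chi(b) \ge b(1 - b/6 + b^2/40)$, and hence $\chi(b)^2 \ge b^2(1 - b/3 + b^2/15)$.
In this range, therefore,
\begin{equation}
  \label{eq:chi}
  \chi(b) + \frac{\chi(b)^2}{5} - b \ge \frac{b^2}{600}\,(8b^2 - 25b + 20) \ge 0.
\end{equation}

Let $s \coloneqq M-1 \in (0,1]$ and $\eta \coloneqq s/w \in (0,1]$.
The assumption $f(a) > 0$ says that $\chi(a^2/\pi) < M/w - 1 \le \eta$, whereas~\eqref{eq:chi} implies that $\chi(\eta + \eta^2/5) \ge \eta$.
Thus $a^2/\pi \le \eta + \eta^2/5$.
With $\tau \coloneqq s/(5+s) \le 1/6$, this gives
\[
  \frac{x^2}{M-1} \le \pi\Bigl(w + \frac s5\Bigr) \le \frac{\pi w}{1-\tau}.
\]
Moreover, $c \ge 2(M - 1/M) = 2s(2+s)/(1+s) \ge 18\tau$, the last inequality being equivalent to $(1-s)^2 \ge 0$.
Substituting both bounds into~\eqref{eq:contradiction}, we get
\[
  w(1-\tau) < 1 - \tau/w^2 \le 1 - \tau + 2\tau(w-1) \le w(1-\tau).
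\]
This contradiction completes the proof of (iii), and thus of Lemma~\ref{lem:minorant}. \qed

\section{Applications}
\label{sec:applications}

\subsection{The densest totally separable packings}

By Theorem~\ref{thm:main}, a totally separable packing has at most $(1+w_dL)^d$ centres in a cube of side length $L$.
Letting $L \to \infty$ gives $\dts_d \le 2^{-d}\omega_d w_d^d$.
Together with~\eqref{eq:lower}, this shows that
\[
  \dts_d = 2^{-d}\omega_d \qquad \text{for all } 2 \le d \le 17.
\]
For instance, $\dts_4 = \pi^2/32$ and $\dts_8 = \pi^4/6144$.
The only values previously known were $\dts_2 = \pi/4$ and $\dts_3 = \pi/6$, see~\cite{FF73,K88} and the discussion in~\cite{B21}.

For $d \ge 18$, Stirling's bound $\omega_d \le (\pi d)^{-1/2}(2\pi e/d)^{d/2}$ and the estimate $w_d^d \le \sqrt e\,(d/18)^{d/2}$ yield
\[
  \dts_d \le \sqrt{\frac{e}{\pi d}} \cdot \Bigl(\frac{\pi e}{36}\Bigr)^{d/2} < 0.488^d.
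\]
Let $\delta_d$ be the optimal density of unrestricted packings of congruent balls.
Every saturated packing has density at least $2^{-d}$, so $\dts_d < \delta_d$ when $d \ge 18$.
The same holds for $2 \le d \le 17$, since the orthogonal sum of the hexagonal lattice and $\Z^{d-2}$ is denser than $\Z^d$.
Hence $\dts_d < \delta_d$ for every $d \ge 2$.
Bezdek~\cite{B21} derived this inequality for large $d$ conditionally on his conjecture.

\subsection{Packings in cubes}
\label{sec:cubes}

If a box with side lengths $L_1, \dotsc, L_d$ contains a nonempty totally separable packing, then the centres lie in a box with side lengths $L_1 - 1, \dotsc, L_d - 1$.
For $d \le 17$, Theorem~\ref{thm:main} thus bounds the number of balls by $L_1 \dotsm L_d$.
This proves~\eqref{eq:cube} in these dimensions, even for arbitrary boxes.

We now disprove~\eqref{eq:cube} in high dimensions by means of a binary code; for other constructions of totally separable packings in high dimensions, see Nasz\'odi and Swanepoel~\cite{NS22}.
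Let $\mathcal{C} \subseteq \{0,1\}^d$ be a maximal set whose elements have pairwise Hamming distances at least $0.15d$.
By Gilbert's covering argument~\cite{G52} and the entropy bound for binomial sums,
\[
  |\mathcal{C}| \ge 2^d \Big/ \sum_{i \le 0.15d}\binom di \ge \bigl(2 \cdot 0.15^{0.15} \cdot 0.85^{0.85}\bigr)^d > 1.31^d.
\]
Let $\ell \coloneqq 20/(3\sqrt d)$ and centre a ball at every point of $\ell\,\mathcal{C}$.
Given $p \in \mathcal{C}$, let $u$ be the unit vector with coordinates $(2p_i-1)/\sqrt d$.
For every other $q \in \mathcal{C}$,
\[
  \langle u, \ell p - \ell q\rangle = \frac{\ell}{\sqrt d}\cdot\bigl|\{i : p_i \ne q_i\}\bigr| \ge 1.
\]
The hyperplane $\{y : \langle u, y\rangle = \langle u,\ell p\rangle - 1/2\}$ therefore separates the ball centred at $\ell p$ from all the others and misses the interior of every ball.
We have obtained a totally separable packing of more than $1.31^d$ balls inside a cube of side length $1+\ell$.
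When $d \ge 500$, we have $1+\ell < 1.3$, so~\eqref{eq:cube} fails, by a factor exponential in $d$.
This finite example does not improve the lower bound~\eqref{eq:lower}, because the separating hyperplanes of one copy may cut the balls of another.

\subsection{Lattice points in convex bodies}

Every finite subset of $\Z^d$ is separable.
Theorem~\ref{thm:main} thus implies that, for $2 \le d \le 17$, every convex body $K \subseteq \R^d$ satisfies
\begin{equation}
  \label{eq:Wills}
  |K \cap \Z^d| \le V_0(K) + V_1(K) + \dotsb + V_d(K).
\end{equation}
Wills~\cite{W73} conjectured~\eqref{eq:Wills} for all $d$ in 1973.
The planar case is classical, Overhagen~\cite{O75} proved the case $d=3$, and Hadwiger and Wills~\cite{HW74} treated bodies of revolution in low dimensions.
The idea of attacking~\eqref{eq:Wills} by cutting $K$ into layers goes back to this early work.
In the other direction, Hadwiger~\cite{H79} disproved the conjecture for $d \ge 441$, and Betke and Henk~\cite{BH93} disproved it for $d \ge 207$.
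To the best of our knowledge, \eqref{eq:Wills} had not been proved for general convex bodies in any dimension $d \ge 4$.
For planar inequalities of this type for totally separable packings, see Bezdek and L\'angi~\cite{BL20}.

\subsection{The width of the slab}

Finally, we justify the two claims about $w_d$ made in the introduction.
If $|X| \le W(\gamma K)$ holds for all separable $X \subseteq K \subseteq \R^d$, then the set $\ell\,\mathcal{C} \subseteq [0,\ell]^d$ from Section~\ref{sec:cubes} shows that $1+\gamma\ell > 1.31$.
Hence $\gamma > \sqrt d/22$, so $w_d$ has the optimal order of magnitude.

Next, let $C \subseteq \R^d$ be the right circular cone of height one whose base $F_1$ is a $(d-1)$-dimensional ball of radius $\rho$, and let $F_0$ be its apex.
The derivation of~\eqref{eq:fibres} is valid for every height.
We substitute into it $\Lambda(a) = 1 - a + a^2/\pi + O(a^4)$, where $a = \partial_t U/2 = -\pi\rho\dist(y,C_t)$.
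As $\rho \to 0$, this gives
\[
  W(C) = \frac{W(F_0)+W(F_1)}{2} + \int_0^1 W(C_t)\,dt + \frac{d-1}{2}\,\rho^2 + O(\rho^3).
\]
Since $V_2(C_t) = \pi(d-2)\rho^2t^2$, we conclude that
\[
  W(C) - W(F_0) - W(F_1) = \Bigl(\frac{d-1}{2} - \frac{\pi(d-2)}{6}\Bigr)\rho^2 + O(\rho^3).
\]
The coefficient of $\rho^2$ is negative precisely when $d \ge 24$.
Thus the largest dimension in which $W$ is superadditive across slabs of unit width lies between $17$ and $23$.

\begin{thebibliography}{99}

\bibitem{BH93}
U.~Betke and M.~Henk.
Intrinsic volumes and lattice points of crosspolytopes.
\emph{Monatsh. Math.}, 115:27--33, 1993.

\bibitem{B21}
K.~Bezdek.
On contact numbers of locally separable unit sphere packings.
\emph{Mathematika}, 67, 2021. arXiv:2010.05091.

\bibitem{BK18}
K.~Bezdek and M.~A. Khan.
Contact numbers for sphere packings.
arXiv:1601.00145.

\bibitem{BL20}
K.~Bezdek and Z.~L\'angi.
Bounds for totally separable translative packings in the plane.
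\emph{Discrete Comput. Geom.}, 63:49--72, 2020.

\bibitem{BL24}
K.~Bezdek and Z.~L\'angi.
On separability in discrete geometry.
arXiv:2407.20169.

\bibitem{DS24}
S.~Diskin and W.~Samotij.
Isoperimetry in product graphs.
arXiv preprint, 2024.

\bibitem{FF73}
G.~Fejes T\'oth and L.~Fejes T\'oth.
On totally separable domains.
\emph{Acta Math. Acad. Sci. Hungar.}, 24:229--232, 1973.

\bibitem{G52}
E.~N. Gilbert.
A comparison of signalling alphabets.
\emph{Bell System Tech. J.}, 31:504--522, 1952.

\bibitem{H75}
H.~Hadwiger.
Das Wills'sche Funktional.
\emph{Monatsh. Math.}, 79:213--221, 1975.

\bibitem{H79}
H.~Hadwiger.
Gitterpunktanzahl im Simplex und Wills'sche Vermutung.
\emph{Math. Ann.}, 239:271--288, 1979.

\bibitem{HW74}
H.~Hadwiger and J.~M. Wills.
Gitterpunktanzahl konvexer Rotationsk\"orper.
\emph{Math. Ann.}, 208:221--232, 1974.

\bibitem{K88}
G.~Kert\'esz.
On totally separable packings of equal balls.
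\emph{Acta Math. Hungar.}, 51:363--364, 1988.

\bibitem{LMNPT20}
M.~Lotz, M.~B. McCoy, I.~Nourdin, G.~Peccati, and J.~A. Tropp.
Concentration of the intrinsic volumes of a convex body.
In \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 2266. Springer, 2020.

\bibitem{NS22}
M.~Nasz\'odi and K.~J. Swanepoel.
Contacts in totally separable packings in the plane and in high dimensions.
arXiv:2201.12097.

\bibitem{O75}
T.~Overhagen.
Zur Gitterpunktanzahl konvexer K\"orper im 3-dimensionalen euklidischen Raum.
\emph{Math. Ann.}, 216:217--224, 1975.

\bibitem{S14}
R.~Schneider.
\emph{Convex Bodies: The Brunn--Minkowski Theory}.
Cambridge University Press, second edition, 2014.

\bibitem{W73}
J.~M. Wills.
Zur Gitterpunktanzahl konvexer Mengen.
\emph{Elem. Math.}, 28:57--63, 1973.

\end{thebibliography}

\end{document}
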